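# Real Spectrum as an Order Parameter in Incommensurate non-Hermitian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the spectrum is real for the lattice model with potential $2[\lambda_r\cos\theta+i\lambda_i\sin\theta]$, for every irrational frequency and all couplings except the two points $(\lambda_r,\lambda_i)=(0,\pm1)$. In the extended phase $|\lambda_r|+|\lambda_i|\le1$, the real spectrum has positive Lebesgue measure and carries a positive fraction of the states, even when the potential is purely imaginary. In the localized phase with $\lambda_i\ne0$, it has zero logarithmic capacity and carries no fraction of the states. This proves that the real fraction is an order parameter for the transition, as Jazaeri and Satija proposed from numerical evidence. When both couplings are nonzero, the order parameter drops to zero discontinuously.

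---

The Harper equation is the basic one-dimensional model with a transition from extended to localized states [1]. Jazaeri and Satija [2] gave it a complex potential,

$$\psi_{n+1}+\psi_{n-1}+2[\lambda_r\cos\theta_n+i\lambda_i\sin\theta_n]\psi_n=E\psi_n,\qquad \theta_n=2\pi\sigma n+\alpha. \tag{1}$$

Working numerically at the golden mean, they located the transition at $s\equiv|\lambda_r|+|\lambda_i|=1$. They also proposed that the fraction of states with real energy is positive below the transition and zero above it.

Part of this picture has been derived. Sarnak [3] and Boca [4] found the spectrum for $\lambda_r=\lambda_i$. For $|\lambda_r|>|\lambda_i|$ the potential is a real cosine with a complex phase, and comparison with the Hermitian model shows that the extended phase has real spectrum [5–7]. Avila's global theory [8] gives the transition line.

For $|\lambda_r|<|\lambda_i|$ the cosine has an imaginary amplitude, so there is no Hermitian model to compare with. Becker and Oltman [9] and Klopp and Oltman [10] have recently treated nonreal amplitudes at the frequencies $1/N$, and Ref. [9] lists irrational frequencies as an open direction. We know of no earlier proof, for any irrational frequency, that real energies have positive measure in this half of the parameter plane. Here we prove it for all irrational frequencies.

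We measure the real fraction in two ways. On the infinite lattice, let $\gamma(E)$ be the Lyapunov exponent. Define the density of states $\nu$ by the Thouless formula $\gamma(E)=\int\log|E-z|\,d\nu(z)$, and put $f=\nu(\mathbb R)$. We call a phase extended or localized according as $\gamma$ is zero or positive on the spectrum. For finite rings, replace $\sigma$ by a continued fraction approximant $p/q$ and impose $\psi_{n+q}=e^{i\kappa}\psi_n$ with $\kappa$ real. Periodic and antiperiodic conditions are $\kappa=0,\pi$. Let $f_q$ be the fraction of the $q$ eigenvalues with $|\mathrm{Im}\,E|\le1/q$.

**Theorem.** *Let $\sigma$ be irrational and $\lambda_i\neq0$.*

*(a) If $s\le1$ and $|\lambda_r|\ge|\lambda_i|$, the spectrum is real and $f=1$.*

*(b) Let $s\le1$, $|\lambda_r|<|\lambda_i|$ and $(\lambda_r,\lambda_i)\ne(0,\pm1)$, so that $\mu=(\lambda_i^2-\lambda_r^2)^{1/2}$ lies in $(0,1)$. The real part of the spectrum has positive Lebesgue measure. The fraction $f$ depends on the couplings only through $\mu$, and*

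$$0<f\le 1-\frac{\mu}{4+2\mu}.$$

*If $s<1$, then $\liminf f_q>0$ for all real $\alpha,\kappa$. For $\alpha=0$ and $\sin\kappa\ne0$, the same holds for the fraction of exactly real eigenvalues.*

*(c) If $s>1$, the real part of the spectrum has zero logarithmic capacity, $f=0$, and $f_q\to0$ for all real $\alpha,\kappa$.*

Here "the real part of the spectrum" means its intersection with $\mathbb R$. Part (a) is known. The new content is (b), together with (c) for $|\lambda_r|<|\lambda_i|$.

We first collect the standard tools. Write $e(x)=e^{2\pi ix}$ and $\alpha=2\pi x$, and let $\|t\|$ be the distance from $t$ to $\mathbb Z$. With $a=\lambda_r+\lambda_i$ and $b=\lambda_r-\lambda_i$, the potential and transfer matrix are

$$V(x)=ae(x)+be(-x),\qquad A_E(x)=\begin{pmatrix}E-V(x)&-1\\1&0\end{pmatrix}.$$

Note that $s=\max(|a|,|b|)$, and put $\lambda^2=ab$. The following facts hold for complex potentials.

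1. The spectrum is independent of $x$. It is the set of energies at which the transfer matrices are not uniformly hyperbolic [7]. At such an energy, some phase admits a solution with $|\psi_n|\le\psi_0=1$. Uniform hyperbolicity is open in energy and frequency, and $\gamma$ is harmonic where it holds.
2. When $x$ is shifted by $iy$, the exponent is convex and piecewise linear in $y$, with slopes in $2\pi\mathbb Z$. Where it is positive, uniform hyperbolicity is equivalent to its being locally affine in $y$ [8].
3. Suppose $\gamma\le\gamma_*$ on a compact set of energies, and let $\delta>0$. Then products of $n$ consecutive transfer matrices are bounded by $C_\delta e^{(\gamma_*+\delta)n}$. The bound is uniform in real $x$, and in energies and frequencies near that set and $\sigma$. This follows from Ref. [11] and submultiplicativity.

Let $\gamma_\lambda$ and $\Sigma_\lambda$ be the exponent and spectrum for the potential $2\lambda\cos2\pi x$. The shifted exponent is even in $y$ and equals $\log|\lambda|+2\pi|y|$ for large $|y|$. By fact 2 it is therefore $\max(\gamma_\lambda,\log|\lambda|+2\pi|y|)$. Model (1) is such a shift (for $ab=0$ see Ref. [7]), so

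$$\gamma=\max(\gamma_\lambda,\log s),\qquad \Sigma_\lambda=\{\gamma_\lambda=\log^+|\lambda|\}. \tag{2}$$

The spectrum of (1) is $\Sigma_\lambda$ if $s\le1$ or $s=|\lambda|$. Otherwise it is the level curve $\{\gamma_\lambda=\log s\}$. This gives (a), since $\lambda$ is then real. It also reduces the infinite-lattice statements in (b) to the potential $2i\mu\cos2\pi x$.

In every case, the maximum principle shows that $S=\{\gamma=\log^+s\}$ has connected complement. Its Green function is $\gamma-\log^+s$, and the level curve above is $\partial S$.

For frequency $p/q$, the trace of the transfer matrix over one period is given by Chambers' formula [12],

$$\operatorname{tr}A^{(q)}_E(x)=\Delta(E)-a^qe(qx)-b^qe(-qx). \tag{3}$$

The monic polynomial $\Delta$ has real coefficients and depends on the couplings only through $ab$. The characteristic polynomial of the ring is (3) minus $2\cos\kappa$.

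**Lemma 1.** *Let $\nu_k$ be probability measures in a fixed disc, with potentials $w_k(E)=\int\log|E-z|\,d\nu_k(z)$. Suppose that $\limsup\max_Sw_k\le\log^+s$. Then any weak limit is supported in $S$. Its potential $w$ satisfies $w\le\gamma$, with equality outside $S$ and on $\partial S$.*

*Proof.* Along the subsequence, $w_k\to w$ in $L^1_{\rm loc}$ [13]. The maximum principle gives $w_k\le\gamma+o(1)$, hence $w\le\gamma$. Outside $S$, the function $w-\gamma$ is subharmonic and nonpositive, and it vanishes at infinity. It therefore vanishes identically there. Upper semicontinuity extends the equality to $\partial S$. ∎

By fact 3, the lemma applies to the eigenvalue distributions of the rings.

We now turn to the strong dissipation limit, which controls both (b) and (c). In Lemmas 2–5 the potential is $2\lambda\cos2\pi x$ with $\lambda=i\mu$ and $0<\mu<1$, and $\Sigma=\Sigma_\lambda$. The dual operator

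$$(K_\theta u)_j=\lambda(u_{j+1}+u_{j-1})+2\cos2\pi(\theta+j\sigma)\,u_j$$

also has spectrum $\Sigma$, because Aubry duality [1] is a unitary equivalence for complex $\lambda$ too. Thus $\Sigma_\lambda=\lambda\Sigma_{1/\lambda}$.

Let $P[m,n]$ be the determinant of $E-K_\theta$ on the sites $m,\dots,n$, with empty determinants equal to 1. It is real for real $E,\theta$. The adjugate of this finite matrix is symmetric, with entries

$$\mathrm{adj}_{jk}=\lambda^{k-j}P[m,j-1]\,P[k+1,n],\qquad j\le k. \tag{4}$$

Let $L\to\infty$ through the continued fraction denominators of $2\sigma$. Then

$$\|2k\sigma\|\ge\frac1{2L},\qquad \|k\sigma\|,\ \|k\sigma+\tfrac12\|\ge\frac1{4L}\qquad(0<|k|<L). \tag{5}$$

We write $X\lesssim Y$ for $X\le e^{o(L)}Y$, uniformly in the variables involved. On $\Sigma$, the exponent is $0$ and the dual exponent is $\log(1/\mu)$. Fact 3 thus gives the *a priori bound*: at energies within $o(1)$ of $\Sigma$, both $P[m,n]$ and products of the matrices $A_E$ over $O(L)$ sites are $\lesssim1$.

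**Lemma 2.** *The set $\Gamma=\Sigma\cap i\mathbb R$ lies in $\partial\Sigma$ and has zero capacity.*

*Proof.* We adapt Jitomirskaya's interpolation argument [14]. Let $D(E,\theta)$ be the dual determinant on $2L-2$ sites whose phases are centered at $\theta$. It is an even trigonometric polynomial of degree $2L-2$ in $\theta$, with top coefficient 1. For imaginary $E$ and real $\theta$,

$$\overline{D(E,\theta)}=D(-E,\theta)=D(E,\theta+\tfrac12).$$

Hence $\mathrm{Re}\,D$ is a monic polynomial of degree $L-1$ in $y=2\cos4\pi\theta$.

Let $E\in\Gamma$. Choose $\theta$ and a dual solution with $|u_j|\le u_0=1$. For $m<0<n$, Cramer's rule and (4) give

$$P[m,n]=\lambda^{1-m}P[1,n]u_{m-1}+\lambda^{n+1}P[m,-1]u_{n+1}.$$

Put $\theta_j=\theta+(j+\frac12)\sigma$, where $j$ runs over $L$ consecutive integers with $|j|\le L/2$. The last identity gives $|D(E,\theta_j)|\lesssim\mu^{L/2}$.

If the nodes $y_j=2\cos4\pi\theta_j$ are distinct, Lagrange interpolation gives

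$$1=\sum_j\frac{\mathrm{Re}\,D(E,\theta_j)}{\prod_{k\ne j}(y_j-y_k)},\qquad |y_j-y_k|=|2\sin2\pi(\theta_j-\theta_k)|\,|2\sin2\pi(\theta_j+\theta_k)|.$$

By Lemma 9.7 of Ref. [15], a product of $|2\sin\pi(t+2k\sigma)|$ over $L$ consecutive $k$, with its smallest factor omitted, lies between $L^{-C}$ and $L^C$. Apply this to both sine products. It follows that $\|2(\theta_j+\theta_k)\|\lesssim\mu^{L/2}$ for some $j,k$. This conclusion is immediate if two nodes coincide.

With $l=\lfloor(j+k)/2\rfloor$, the phase $\theta_l$ is therefore within distance $\lesssim\mu^{L/2}$ of the eight-point set

$$\mathcal T=\{0,\tfrac14,\tfrac12,\tfrac34\}-\{0,\tfrac\sigma2\}\pmod 1.$$

Bernstein's inequality gives $|D(E,t)|\lesssim\mu^{L/2}$ for some $t\in\mathcal T$. So the monic polynomial $\prod_{t\in\mathcal T}D(E,t)$, of degree $16(L-1)$ in $E$, is $\lesssim1$ on $\Sigma$ and $\lesssim\mu^{L/2}$ on $\Gamma$.

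Let $w$ be the potential of a limit of its zero distributions. Lemma 1 gives $w=0$ on $\partial\Sigma$. Let $\Gamma'\subset\Gamma$ be compact, of positive capacity, with Green function $g_{\Gamma'}$. The Bernstein–Walsh inequality [13] gives

$$w\le g_{\Gamma'}-\tfrac1{32}\log(1/\mu).$$

Hence $g_{\Gamma'}$ cannot vanish on $\partial\Sigma$.

If $\Gamma$ met the interior of $\Sigma$, it would contain a segment ending on $\partial\Sigma$. The Green function of that segment vanishes at its end, a contradiction. Thus $\Gamma\subset\partial\Sigma$. If $\Gamma$ had positive capacity, $g_\Gamma$ would vanish at some point of $\Gamma$, again a contradiction. ∎

*Proof of (c).* If $\lambda_r=0$, duality identifies the real spectrum with $(i/\mu)\Gamma$, where $\mu=1/s$. By Lemma 2 it has zero capacity and lies in $\partial S$.

If $\lambda_r\ne0$, then $|a|\ne|b|$ and the spectrum is $\partial S=\{\gamma_\lambda=\log s\}$. On each component of $\mathbb R\setminus\Sigma_\lambda$, the function $\gamma_\lambda$ is real analytic. At the ends it tends to $\log^+|\lambda|<\log s$ or to infinity. The real spectrum is therefore finite. On compact subsets of $\{\gamma_\lambda<\log s\}$, the term of modulus $s^q$ dominates (3) by fact 3, so large rings have no eigenvalues there.

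In both cases, $\nu$ and every limit of the ring distributions are supported on the spectrum. By Lemma 1 their potentials are finite on the real spectrum. A measure gives no mass to a set of zero capacity on which its potential is finite [13]. Thus all these measures vanish on $\mathbb R$, which gives $f=0$ and $f_q\to0$. ∎

We next construct real states in the extended phase. The plan is to reduce the transfer matrix to nearly constant form on a small real interval near $E=0$, and then show that the reduction survives at all longer scales.

For a periodic matrix function $F=\sum F_ke(kx)$, write $\langle F\rangle=F_0$ and $|F|_h=\sum|F_k|e^{2\pi h|k|}$, where $|F_k|$ is the sum of the moduli of the entries. Put

$$R_\rho=\mathrm{diag}(e(\rho),e(-\rho)),\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad F^*(x)=\overline{F(\bar x+\tfrac12)},$$

with entrywise conjugation. For real $E$ we have $A_E^*=A_E$, and this symmetry will keep the energies real. Call $F$ *symmetric* if $F^*=JFJ$. The following step combines the elimination lemma of Hou and You [16] with removal of the diagonal terms.

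**Lemma 3.** *There are absolute constants $c,C>0$ with the following property. Let $\omega\in\mathbb R$, $|\mathrm{Im}\,\rho|\le1$, $0<\eta\le1$ and $0<\delta<h$. Suppose*

$$\mathrm{dist}(2\rho+k\omega,\mathbb Z)\ge\eta\quad(|k|\le N),\qquad \|k\omega\|\ge\frac1{4Q}\quad(0<|k|\le N).$$

*If $F$ is traceless and $|F|_h\le\epsilon\le c\eta^2$, there is an analytic $T(x)\in SL(2,\mathbb C)$ such that $T(x+\omega)^{-1}R_\rho e^{F}T(x)=R_{\tilde\rho}e^{\tilde F}$, where*

$$|2\pi i(\tilde\rho-\rho)-\langle F_{11}\rangle|\le C\epsilon^2/\eta^2,\qquad |\tilde F|_{h-\delta}\le C\epsilon\, e^{CQ\epsilon-2\pi\delta N}.$$

*The construction is holomorphic in $(\rho,F)$. If $\rho$ is real and $F$ is symmetric, then $\tilde\rho$ is real and $T,\tilde F$ are symmetric.*

*Proof.* Let $\Pi$ project on the off-diagonal modes with $|k|\le N$. For $Y=\Pi Y$, write

$$G=\log\big(R_\rho^{-1}e^{-Y(x+\omega)}R_\rho e^Fe^{Y}\big)=F+\mathcal LY+\mathcal N(F,Y).$$

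The linear operator $\mathcal L$ multiplies the modes by $1-e(k\omega\mp2\rho)$, so its inverse has norm at most $C/\eta$. The remainder $\mathcal N$ is analytic and of second order. Hence $Y\mapsto-\mathcal L^{-1}\Pi(F+\mathcal N)$ is a contraction on a ball of radius $C\epsilon/\eta$. At its fixed point, $\Pi G=0$ and $|G-(1-\Pi)F|_h\le C\epsilon^2/\eta^2$.

Write $G=d(x)\Lambda+G_1$, where $\Lambda=\mathrm{diag}(1,-1)$, $d$ has modes $|k|\le N$, and $G_1$ has modes $|k|>N$. Then $e^G=e^{d\Lambda}e^{G_2}$ with $|G_2|_{h-\delta}\le C\epsilon e^{-2\pi\delta N}$. The mean-zero solution of $y(x+\omega)-y(x)=d(x)-\langle d\rangle$ satisfies $|y|_h\le CQ\epsilon$. Take

$$T=e^Ye^{y\Lambda},\qquad 2\pi i(\tilde\rho-\rho)=\langle d\rangle,\qquad \tilde F=e^{-y\Lambda}G_2e^{y\Lambda}.$$

The estimates follow. Every operation is holomorphic and, for real $\rho$, commutes with $F\mapsto JF^*J$. Uniqueness of the fixed point gives the symmetry statements. ∎

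A *normal form* of size $\epsilon$ and width $h$, for frequency $\omega$, is an identity

$$Z(x+\omega)^{-1}A_{E(\zeta)}(x)Z(x)=R_\zeta e^{F(x)},\qquad |F|_h\le\epsilon, \tag{6}$$

holomorphic in $\zeta$ on an open set. We require that $E(\zeta)$ be injective, that $|Z|_h$ be finite, and that $\det Z$ be nonzero and independent of $x$. For real $\zeta$ we also require that $E(\zeta)$ be real and $Z^*=ZJ$, which makes $F$ symmetric.

**Lemma 4.** *There is $h>0$ such that, for arbitrarily small $\ell$, a normal form of size $\ell^{32}/2$ and width $h$ exists for frequency $\sigma$ on some disc of radius $\ell$ with real center.*

*Proof.* Throughout, $K=K_{1/4}$.

*Step 1: a zero mode.* We use the chiral gauge [17]. Set $u_j=e(\sigma j^2/2)c_j$, $\mathcal C(z)=\sum c_jz^j$, $t=e(\sigma)$ and $\tau=e(\sigma/2)$. The generating function of $e(-\sigma j^2/2)(Ku)_j$ is

$$i\big[(1+\mu/\tau z)\,\mathcal C(tz)-(1-\mu z/\tau)\,\mathcal C(z/t)\big].$$

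Expand $\log(1-\mu z/\tau)-\log(1+\mu/\tau z)=\sum_{k\ne0}\beta_kz^k$, so that $|\beta_k|=\mu^{|k|}/|k|$, and choose

$$\log\mathcal C(z)=\sum_{0<|k|<L}\frac{\beta_kz^k}{t^k-t^{-k}}.$$

By (5) and dominated convergence, this sum is $o(L)$ on every compact subannulus of $\mu<|z|<1/\mu$. Consequently,

$$\|Ku\|_2\lesssim\mu^L,\qquad |u_j|\lesssim\mu^{|j|/2}\ \ (j\in\mathbb Z),\qquad |u_j|\lesssim\mu^{|j|}\ \ (|j|\le L).$$

Jensen's inequality gives $\|u\|_2\ge1$. Thus $0\in\Sigma$, and $0\in\partial\Sigma$ by Lemma 2. Moreover, $|u_{j_0}|\gtrsim1$ at some site $j_0=o(L)$.

*Step 2: a finite box.* At $E=0$, the sequence $\chi_{j+1}=\lambda^{j_0-j}P[j_0+1,j]$, with $\chi_{j_0}=0$, solves $K\chi=0$ to the right of $j_0$. Put $M=\lfloor L/2\rfloor-1$. Green's formula gives

$$u_M\chi_{M+1}-u_{M+1}\chi_M=u_{j_0}+O(e^{o(L)}\mu^{L/2}).$$

Hence $|P[j_0+1,n]|\gtrsim1$ for some $n\in\{M-1,M\}$. Choose $-m\in\{M-1,M\}$ similarly on the left. The polynomials

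$$g_0(E)=P[m,n],\qquad g_1(E)=P[m,j_0-1]\,P[j_0+1,n]$$

then satisfy $|g_1(0)|\gtrsim1$.

Define $v_j(E)=i^{j_0}\mathrm{adj}_{jj_0}$ on $[m,n]$, and $v_j=0$ elsewhere. For $E=o(1)$, (4) gives $|v_j|\lesssim\mu^{|j|}$. For real $E$, it gives $v_j\in i^j\mathbb R$. Also,

$$(E-K)v=i^{j_0}g_0\,\delta_{j_0}-\lambda v_m\delta_{m-1}-\lambda v_n\delta_{n+1},\qquad v_{j_0}=i^{j_0}g_1. \tag{7}$$

Pairing (7) bilinearly with $u$ at $E=0$ yields $|g_0(0)|\lesssim\mu^L$.

*Step 3: two Bloch waves.* As in Ref. [18], we use the dual vector to build a conjugation. Let $\varphi(x)=\sum v_je(jx)$, and let $\xi(x)$ be the Fourier series of $(E-K)v$. Write $\check\varphi(x)=\varphi(-x)$ and $\check\xi(x)=\xi(-x)$. Direct substitution gives

$$B(x)=\begin{pmatrix}\varphi(x)&\check\varphi(x)\\-i\varphi(x-\sigma)&i\check\varphi(x-\sigma)\end{pmatrix},\qquad A_E(x)B(x)=B(x+\sigma)R_{1/4}+\begin{pmatrix}\xi&\check\xi\\0&0\end{pmatrix}. \tag{8}$$

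For real $E$ we have $B^*=BJ$. Let $W=\det B$ and $W_0(E)=\langle W\rangle$, and define $h_1$ by $e^{-2\pi h_1}=\mu^{1/2}$. For $E=o(1)$,

$$|\varphi|_{h_1}\lesssim1,\qquad |\xi|_{h_1}+|W-W_0|_{h_1}\lesssim|g_0|+\mu^{L/4}. \tag{9}$$

For the last bound, take determinants in (8) to estimate $W(x+\sigma)-W(x)$. Then use (5) and the fact that $W$ has degree less than $L$.

We claim that $|W_0(0)|\gtrsim1$. At $E=0$, let $\varphi_*=\max_{\mathbb R}|\varphi|\ge|v_{j_0}|\gtrsim1$. Truncating $\varphi$ at a suitable degree $o(L)$ and applying Bernstein's inequality gives $\max|\varphi'|=o(L)\varphi_*$. Choose real $x,y$ with $|\check\varphi(x)|=|\varphi(y)|=\varphi_*$, and set

$$\psi_k=i^k\varphi(x+k\sigma)\check\varphi(x)-i^{-k}\check\varphi(x+k\sigma)\varphi(x).$$

There are both an even and an odd $k\in[0,2L]$ with $\|x+k\sigma-y\|\le2/L$. For these two values,

$$|\psi_k|=|\varphi(y)\check\varphi(x)\mp\check\varphi(y)\varphi(x)|+o(\varphi_*^2),$$

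with opposite signs. One of them therefore has $|\psi_k|\gtrsim1$.

On the other hand, $\psi$ solves the zero-energy equation up to errors $\lesssim\mu^{L/2}$, with $\psi_0=0$ and $\psi_{-1}=-W(x)$. The a priori bound gives $|\psi_k|\lesssim|W(x)|+\mu^{L/2}$. Together with (9), this proves the claim.

*Step 4: choice of the energy scale.* We will see that $g_0g_1/W_0$ measures the shift of the Bloch momentum. Its derivative at $E=0$ may vanish, so we must find a real energy where it does vary.

Put $\varepsilon=\mu^{L/200}$, and define $r>0$ by $\max_{|E|\le r}|g_0|=\varepsilon$. Apply Lemma 1 to the zeros of $g_0$. Since $0\in\partial\Sigma$, the maximum of $|g_0|$ on any fixed disc about $0$ is eventually at least 1. Hence $r\to0$. The three-circles theorem, with outer radius 1, now gives $|g_0(rz)|\lesssim\varepsilon$ on every fixed disc in $z$.

Call a sequence of polynomials $G(z)$ *tame* if $|G|\lesssim1$ on every fixed disc and $\max_{|z|\le1}|G|\gtrsim1$. Thus $g_0(rz)/\varepsilon$, $g_1(rz)$ and $W_0(rz)$ are tame. The Poisson–Jensen formula on $|z|\le8$ and Harnack's inequality show that a tame sequence satisfies

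$$|G(z)|=e^{o(L)}\prod_{k=1}^{d}|z-z_k|\qquad(|z|\le2),$$

where $d=o(L)$ and $|z_k|\le4$. We need two consequences.

- Integrating the logarithm shows that $|G|\gtrsim1$ on $[-1,1]$ and on the unit circle, outside sets of measure $o(1)$.
- If $|G(0)|\gtrsim1$, then $|G|\gtrsim1$ along entire radii of the unit disc, outside a set of directions of measure $o(1)$. This follows by integrating the logarithm of $|1-z/z_k|\ge|\sin(\arg z-\arg z_k)|$ over directions.

Let $\Phi(z)=g_0g_1/(\varepsilon W_0)$, evaluated at $E=rz$. Choose a radius along which $|W_0|\gtrsim1$ and at whose end $|\Phi|\gtrsim1$. Since $\Phi(0)$ is exponentially small, $|\Phi'|\gtrsim1$ somewhere on this radius. The polynomial $W_0^2\Phi'$ is therefore tame.

It follows that some real $z_*\in[-1,1]$ has $|W_0|\gtrsim1$ and $|\Phi'(z_*)|\gtrsim1$. By Cauchy's estimates, there is a disc $\mathcal D$ about $z_*$, of radius $e^{-o(L)}\le1$, on which

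$$|W_0|\gtrsim1,\qquad |\Phi'/\Phi'(z_*)-1|\le\tfrac14.$$

*Step 5: the normal form.* For $z\in\mathcal D$, (8) gives

$$B(x+\sigma)^{-1}A_EB=R_{1/4}(1+X),\qquad X=\frac1{W(x+\sigma)}\begin{pmatrix}\check\varphi\xi&\check\varphi\check\xi\\-\varphi\xi&-\varphi\check\xi\end{pmatrix}.$$

Replace $B$ by $B(W/W_0)^{-1/2}$. This makes its determinant constant and preserves $B^*=BJ$ for real $z$. The conjugated matrix becomes $R_{1/4}e^F$, where $F$ is the traceless part of $\log(1+X)$. By (7), $\langle\check\varphi\xi\rangle=\langle\varphi\check\xi\rangle=(-1)^{j_0}g_0g_1$. Hence (9) gives

$$|F|_{h_1}\lesssim\varepsilon,\qquad \langle F_{11}\rangle=(-1)^{j_0}\varepsilon\Phi+O(e^{o(L)}\varepsilon^2).$$

By (5), Lemma 3 applies with $\rho=1/4$, $N=L-1$, $\eta=1/4L$, $Q=L$ and $\delta=h_1/2$. It produces $R_{\tilde\rho(z)}e^{\tilde F}$ with

$$|\tilde F|_{h_1/2}\lesssim\varepsilon\mu^{L/4}=\varepsilon^{51},\qquad 2\pi i(\tilde\rho-\tfrac14)=(-1)^{j_0}\varepsilon\Phi+O(e^{o(L)}\varepsilon^2).$$

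On the concentric disc of half the radius, Cauchy's estimate gives $|\tilde\rho'/\tilde\rho'(z_*)-1|\le1/2$. So $\tilde\rho$ is injective there and real on the real axis. Its image contains a disc of radius $\gtrsim\varepsilon$ about $\tilde\rho(z_*)$. Use $\zeta=\tilde\rho$ as the parameter, and take $h=h_1/2$ and $\ell=\varepsilon^{3/2}$. Since $\ell^{32}=\varepsilon^{48}$, the lemma follows. ∎

The next lemma carries this normal form to all longer scales. Its nonresonance condition is of the type introduced by Avila, Fayad and Krikorian [19] for real cocycles.

**Lemma 5.** *There is $c_0>0$ such that, for every sufficiently large approximant $p/q$, the following holds. There is a set $\mathcal I\subset\mathbb R$ containing at least $c_0q$ of the intervals $[k/2q,(k+1)/2q]$. On its complex $1/q$-neighborhood there is a holomorphic map $E(\zeta)$, real for real $\zeta$ and bi-Lipschitz with constants independent of $q$. Uniformly in $\zeta$ and real $x$,*

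$$\operatorname{tr}A^{(q)}_{E(\zeta)}(x)=2\cos2\pi q\zeta+o(1). \tag{10}$$

*The same formula holds for the average $\Delta(E(\zeta))$.*

*Proof.* Fix a normal form from Lemma 4, centered at $\zeta_0$, with $\ell$ sufficiently small. For large $q$, the same $Z$ gives a normal form of size $\ell^{32}$ for $\omega=p/q$ on $|\zeta-\zeta_0|<3\ell/4$.

Let $q_j$ be the continued fraction denominators of $\sigma$. When $q_j<q$,

$$\|q_j\omega\|\le1/q_{j+1},\qquad \|k\omega\|\ge1/(2q_{j+1})\quad(0<|k|<q_{j+1}).$$

Define $j_1$ by $q_{j_1}\le\ell^{-4}<q_{j_1+1}$, and let $j_2$ be the last index with $q_{j_2}\le q^{1/8}$. For $j\ge j_1$, put

$$Q_j=\max(q_j,\ell^{-4}),\qquad r_j=2^{j_1-j}Q_j^{-2}.$$

Since $q_j\ge2^{(j-1)/2}$, we have $r_j\ge Q_j^{-4}/2$. Also $\sum_jQ_j^{-t}\le C_t\ell^{4t}$ for $t>0$. Define

$$\mathcal I_{j_1}=[\zeta_0-\tfrac\ell2,\zeta_0+\tfrac\ell2],\qquad \mathcal I_{j+1}=\{\zeta\in\mathcal I_j:\|2q_j\zeta\|\ge Q_j^{-1/2}\}.$$

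Suppose inductively that we have a normal form of size $Q_j^{-8}$ and width at least $h/2$ on the $r_j$-neighborhood of $\mathcal I_j$. This holds for $j=j_1$.

Let $\zeta$ be within $r_j$ of $\mathcal I_{j+1}$, and let $|k|\le N=Q_{j+1}Q_j^{-1/2}/4$. Then $q_j(2\zeta+k\omega)$ is at distance at least $Q_j^{-1/2}/2$ from $\mathbb Z$. Lemma 3 therefore applies with

$$\eta=\tfrac12Q_j^{-3/2},\qquad Q=Q_{j+1},\qquad \delta=Q_j^{-1/4}.$$

The new error is at most

$$CQ_j^{-8}\exp\!\Big[Q_{j+1}\big(CQ_j^{-8}-\tfrac\pi2Q_j^{-3/4}\big)\Big]\le\exp(-Q_{j+1}^{1/4})\le Q_{j+1}^{-8}.$$

This estimate holds however large $q_{j+1}/q_j$ is, so no arithmetic condition on $\sigma$ is needed. The total loss of width is at most $C\ell<h/2$.

The new momentum satisfies $|\tilde\rho(\zeta)-\zeta|\le CQ_j^{-8}$. On the $3r_j/4$-neighborhood of $\mathcal I_{j+1}$, the function $\tilde\rho-\zeta$ has Lipschitz constant at most $CQ_j^{-4}$. This follows from Cauchy's estimate for nearby points and from the supremum bound for distant points. Thus $\tilde\rho$ has a holomorphic inverse on the $r_j/2$-neighborhood, and the inverse is real on the real axis. Reparametrizing restores (6) and completes the induction. Since $\sum Q_j^{-4}$ is small, the composed reparametrizations are uniformly bi-Lipschitz.

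Take $\mathcal I=\mathcal I_{j_2+1}$. Step $j$ removes at most $2q_j\ell+2$ intervals, of total length at most $4Q_j^{-1/2}$. So $\mathcal I$ has measure at least $\ell-C\ell^2\ge\ell/2$, and it has $O(q^{1/8})$ components. It therefore contains at least $\ell q/2$ of the required intervals.

The final normal form has size at most $\exp(-q^{1/32})$ on a neighborhood of radius $r_{j_2}/2\ge q^{-1/2}/4$. For $|\mathrm{Im}\,\zeta|\le1/q$, the first $q$ powers of $R_\zeta$ are uniformly bounded. Multiplying (6) over one period and taking the trace gives (10). ∎

*Proof of (b).* If $s<1$, the ring eigenvalues solve $\Delta(E)=2\cos\kappa+o(1)$ by (3). Apply Rouché's theorem to (10) on small circles of radius $c/q$ about the solutions of $\cos2\pi q\zeta=\cos\kappa$. This gives at least $c_0q/2$ eigenvalues within $1/q$ of the real axis.

If $\alpha=0$, the eigenvalue equation is real. If also $\sin\kappa\ne0$, the intermediate value theorem gives a real eigenvalue inside the image of each interval in Lemma 5.

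For the infinite lattice, the sets $E(\mathcal I)$ lie in a fixed real interval and have measure bounded below. The energies belonging to infinitely many of them therefore form a set of positive measure. At such an energy, uniform hyperbolicity would force the traces in (10) to grow exponentially with $q$. These energies thus lie in $\Sigma$.

Next, let $\nu_q$ be the zero distribution of $\Delta-2\cos\kappa$, averaged uniformly over $\kappa$. Its potential is nonnegative, because $\int_0^{2\pi}\log|z-2\cos\kappa|\,d\kappa\ge0$ for every $z$. By Lemma 1, any limiting potential equals $\gamma$ outside $\Sigma$ and is at most $0$ on $\Sigma$. Hence $\nu_q\to\nu$. The count of real zeros above gives $\liminf\nu_q(\mathbb R)\ge c_0$. Since $\mathbb R$ is closed, $f\ge c_0>0$.

It remains to prove the upper bound. The trace of the squared ring Hamiltonian and the convergence $\nu_q\to\nu$ give $\int z^2d\nu=2-2\mu^2$. The numerical range gives $|\mathrm{Im}\,z|\le2\mu$ on $\Sigma$.

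Let $U$ be the logarithmic potential of the semicircle law on $[-2,2]$. It satisfies $U(t)\le t^2/4-1/2$ for real $t$, and $|\nabla U|\le1$. Integrating $\gamma\ge0$ against the semicircle law, and writing $y=\mathrm{Im}\,z$, we obtain

$$0\le\int U\,d\nu\le\int\Big(\frac{\mathrm{Re}\,z^2+y^2}4-\frac12+|y|\Big)d\nu\le-\frac{\mu^2}2+(1-f)(2\mu+\mu^2).$$

Hence $1-f\ge\mu/(4+2\mu)$. ∎

In summary, the real fraction distinguishes three regimes for every irrational frequency. It equals 1 in the weakly dissipative part of the extended phase, lies strictly between 0 and 1 in the strongly dissipative part, and vanishes in the localized phase.

The theorem also corrects one feature of the picture in Ref. [2], where the real fraction was described as approaching zero at the onset of localization. By (2), $f$ is constant along each hyperbola $\lambda_i^2-\lambda_r^2=\text{const}$, up to and including the critical line. When $\lambda_r\lambda_i\neq0$, it therefore jumps there from a positive value to zero.

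Two questions remain open. The proof does not cover the self-dual points $(0,\pm1)$, where the exponential decay used in Lemmas 2 and 4 is lost. The lower bound on $f$ is also not explicit, so it does not determine how $f$ behaves as $\mu\to1$.

---

[1] P. G. Harper, Proc. Phys. Soc. A **68**, 874 (1955); S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] A. Jazaeri and I. I. Satija, Phys. Rev. E **63**, 036222 (2001).

[3] P. Sarnak, Commun. Math. Phys. **84**, 377 (1982).

[4] F. P. Boca, Proc. Amer. Math. Soc. **128**, 1981 (2000).

[5] S. Longhi, Phys. Rev. Lett. **122**, 237601 (2019).

[6] Y. Liu, Q. Zhou, and S. Chen, arXiv:2009.07605.

[7] X. Wang, J. You, and Q. Zhou, J. Spectr. Theory **14**, 355 (2024).

[8] A. Avila, Acta Math. **215**, 1 (2015).

[9] S. Becker and I. Oltman, arXiv:2608.30191.

[10] F. Klopp and I. Oltman, arXiv:2610.27487.

[11] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

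[12] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[13] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[14] S. Jitomirskaya, Ann. of Math. **150**, 1159 (1999).

[15] A. Avila and S. Jitomirskaya, Ann. of Math. **170**, 303 (2009).

[16] X. Hou and J. You, Invent. Math. **190**, 209 (2012).

[17] P. B. Wiegmann and A. V. Zabrodin, Phys. Rev. Lett. **72**, 1890 (1994); S. Jitomirskaya and I. Krasovsky, arXiv:1909.04429.

[18] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).

[19] A. Avila, B. Fayad, and R. Krikorian, Geom. Funct. Anal. **21**, 1001 (2011).
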